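\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{hyp}{Hypothesis}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Prop}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Theorem]{Definition}
\newtheorem{Rem}[Theorem]{Remark}
\newtheorem{Ex}[Theorem]{Example}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\K}{\mathcal K}
\newcommand{\Z}{\mathcal Z}
\newcommand{\LL}{\mathcal L}
\newcommand{\W}{\mathbf W}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title[Monotone solutions of second order master equations]{Monotone solutions of second order master equations: controlled common noise, optimal stopping and impulse control}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
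\begin{abstract}
We prove that the master equation of a monotone mean field game is well posed for general controlled diffusions on the torus. The idiosyncratic and the common volatilities may both be degenerate, state dependent and controlled. The players may stop or use impulse controls, and the costs are only continuous. Under a strictness condition on the costs, the equation has exactly one continuous monotone solution, which is the value function of the game. Uniqueness holds without that condition. Our definition uses no derivative of the solution: it tests the equation against finitely many particles carried by the common noise.
\end{abstract}
\maketitle
\tableofcontents

\section*{Introduction}
Bertucci \cite{B21} introduced monotone solutions to characterize the value function of a mean field game (MFG) without differentiating it, in particular when the players can stop or jump. His theory concerns first order equations on a finite state space. This paper proves existence, uniqueness and stability for second order equations on a continuous state space, with stopping, impulses and controlled common noise.

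\subsection*{General introduction}
MFG describe the equilibria of a continuum of small players \cite{LL,HMC}. Under a common noise, the value of a player depends on time, on her position and on the distribution of the crowd, and it formally solves the master equation. This equation has a classical solution when the costs are smooth and monotone and the noise is additive, with a nondegenerate idiosyncratic part \cite{CDLL,CD}; see \cite{JM} for interactions through the controls.

For a single controller no such restriction is needed. The value function of a controlled diffusion is the unique viscosity solution of its Bellman equation, however degenerate the noise \cite{L83}. Our aim is the corresponding statement for monotone MFG.

\subsection*{Weak solutions of the master equation}
Monotone solutions were extended to continuous state spaces in \cite{B23}, where second order equations still require some regularity in the measure. Cardaliaguet and Souganidis \cite{CS} removed this requirement for an additive common noise without idiosyncratic noise. Their solutions are semiconcave in space and unique up to a function of the measure. Mou and Zhang \cite{MZ}, and recently Li, Liu, Mou and Wu \cite{LLMW}, treat data which are Lipschitz in the measure, with constant volatilities. The displacement monotone case is studied in \cite{Me}. For controlled volatilities, see \cite{BT} on equilibria and \cite{MZZ} on local well-posedness of general master equations. We know of no published global well-posedness theorem for the master equation with controlled common noise under Lasry--Lions monotonicity.

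\subsection*{Games with stopping or impulses}
Without common noise, equilibria of these games are studied in \cite{B18,B20,BDT}. With common noise, existence is known in a weak sense or under complementarity \cite{CDL}, in discrete time \cite{DLT}, and for a noise generated by a countable partition \cite{FP}. Possama\"i and Talbi \cite{PT} derived a master equation for stopping diffusions and left open the question of a notion of weak solution. Even on a finite state space, \cite{B21} leaves open the existence of time dependent solutions with stopping. For impulses it proves only uniqueness, and it assumes that the jumps form no cycle.

\subsection*{The main result}
Theorem \ref{main} treats all these features together: the master equation has a unique continuous monotone solution, and this solution is the value function. No ellipticity, convexity, differentiability of the costs or acyclicity is assumed.

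The difficulty is uniqueness. Doubling the variables would call for a second order maximum principle on a space of measures, for a noise which is not a translation. We avoid it as follows. The method of \cite{B21} examines the minima of $m\mapsto\la U(m)-\varphi,m-\mu\ra$, for fixed $\varphi$ and $\mu$. We take for $\mu$ a finite system of particles moving with the noise, and we let $\varphi$ depend on these particles. The minimum value then satisfies a finite dimensional viscosity inequality. By monotonicity, the cost of $m$ is bounded below by one which is linear in $m$. It is therefore enough to take for $\varphi$ a smooth subsolution of the problem of \emph{one} player facing the particles. Letting the particles approximate an equilibrium identifies $U$.

Several ingredients are borrowed. The measure $\mu$ is also allowed to move in \cite{CS}, and the noise is carried by an extra variable in \cite{BM}. Our minimum value is the opposite of Fitzpatrick's function \cite{F}. Comparing a solution with the value function, rather than with another solution, is in the spirit of \cite{L83}. We build equilibria by the argument of Minty and Debrunner--Flor \cite{Mi,DF}, and smooth subsolutions by a variant of Krylov's method \cite{K}. Jumps are handled by a classical convexity trick, see \cite{I}.

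\subsection*{A comment on modeling}
Since players can leave, we work with measures of mass at most one. As in \cite{B21}, the variable mass is what determines $U$ itself, and not only its gradient. Games without exit whose costs are given on probability measures are covered too. Fix a probability measure $\lambda$, put $\hat m=m+(1-|m|)\lambda$, and replace a cost $g(x,m)$ by $g(x,\hat m)-\la g(\hat m),\lambda\ra$. This preserves Hypotheses \ref{h1}--\ref{h3} below, and changes the cost only by a term that no single player can influence.

\subsection*{Structure of the paper}
Section 1 describes the game and constructs approximate equilibria. Section 2 defines monotone solutions and proves uniqueness and stability. Section 3 proves existence and consistency with classical solutions. Section 4 gives a sharp H\"older estimate and two examples. Two technical lemmas are proved in the appendix.

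\subsection*{Notations}
\begin{itemize}
\item $\T=\mathbb R^d/\mathbb Z^d$, $T>0$ is the horizon, and $A$ is a compact metric space of actions.
\item $\M$ and $\N$ are the sets of nonnegative measures of mass at most one on $\T$ and on $\T\times A$. They are compact for the weak topology.
\item $|m|$ is the mass of $m$, and $\bar\nu\in\M$ is the first marginal of $\nu\in\N$.
\item $\la\phi,m\ra=\int\phi\,dm$, and $\|\phi\|$ is the supremum norm.
\item $U(t,m)$, $f(\nu)$ and $g(m)$ stand for $U(t,\cdot,m)$, $f(\cdot,\cdot,\nu)$ and $g(\cdot,m)$.
\end{itemize}

\section{Preliminary results}

\subsection{The model}
Let $B$ and $W$ be independent Brownian motions of any finite dimensions. The first is private and the second is common. A player who uses the actions $\alpha_s\in A$ moves according to
\begin{equation}\label{sde}
dX_s=b(X_s,\alpha_s)\,ds+\sigma(X_s,\alpha_s)\,dB_s+\sigma_0(X_s,\alpha_s)\,dW_s .
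\end{equation}
She pays $f(x,a,\nu)$ per unit of time, where $\nu\in\N$ is the distribution of the positions and actions of the players still in the game. At time $T$ she pays $g(x,m)$, where $m\in\M$ is their final distribution. She may also \emph{intervene} in two ways. She can jump from $x$ to $x+\xi$, with $\xi\in\Xi$, at the cost $k(x,\xi)$. Or she can exit for good, at the cost $\psi(x)$.

The first hypothesis is in force throughout.

\begin{hyp}\label{h1}
The functions $b,\sigma,\sigma_0$ are continuous, and Lipschitz in $x$ uniformly in $a$. The set $\Xi\subset\T$ is compact. The costs $f,g,\psi,k$ are continuous, and $k\ge k_0$ for some $k_0>0$. We also allow $\Xi=\emptyset$ (no jumps) and $\psi\equiv+\infty$ (no exit).
\end{hyp}

\begin{hyp}\label{h2}
For all $\nu,\nu'\in\N$ and $m,m'\in\M$,
\[
\la f(\nu)-f(\nu'),\nu-\nu'\ra\ge0,\qquad \la g(m)-g(m'),m-m'\ra\ge0 .
\]
\end{hyp}

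For existence we add the following strictness condition.

\begin{hyp}\label{h3}
The first bracket above vanishes only if $f(\nu)=f(\nu')$, and the second only if $g(m)=g(m')$.
\end{hyp}

Both hypotheses hold for $f=\ell(x,a)+F(x,\bar\nu)$ when $F$ is zero or strictly monotone. They also hold when $F(m)=\rho*h(\rho*m)$, with $\rho$ an even continuous kernel and $h$ continuous and nondecreasing.

Because of the interventions, a value function must belong to the closed convex set
\[
\K=\{u\in C(\T):\ u(x)\le\psi(x),\ \ u(x)\le k(x,\xi)+u(x+\xi)\ \text{ for all }x\in\T,\ \xi\in\Xi\}.
\]
To write the equation in the absence of interventions, let $L^a$ be the generator of \eqref{sde} for the constant action $a$. Let $S_j^a=\sigma_0^j(\cdot,a)\cdot D$, where $\sigma_0^j$ is the $j$-th column of $\sigma_0$. For $m=\bar\nu$, set
\begin{align*}
H(t,x,a,\nu)={}&\partial_tU+L^a_xU+f(x,a,\nu)\\
&+\int\Big(L^{a'}_y+\sum_jS^a_{j,x}S^{a'}_{j,y}\Big)\frac{\delta U}{\delta m}(t,x,m,y)\,\nu(dy,da')\\
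&+\frac12\sum_j\iint S^{a'}_{j,y}S^{a''}_{j,y'}\frac{\delta^2U}{\delta m^2}(t,x,m,y,y')\,\nu(dy,da')\,\nu(dy',da'').
\end{align*}
The master equation asks that $U(T,\cdot)=g$ and that, for each $t<T$ and each $m$, some $\nu$ with $\bar\nu=m$ satisfy
\begin{equation}\label{me}
H(t,\cdot,\cdot,\nu)\ge0\ \text{ on }\T\times A,\qquad H(t,\cdot,\cdot,\nu)=0\ \ \nu\text{-a.e.}
\end{equation}
When $m$ has full support, this says that $\min_aH=0$ and that the crowd uses minimizing actions. With interventions, $U(t,m)$ is constrained to $\K$, and the equation contains the unknown and possibly singular flux of the players who intervene. Definition \ref{def} will give a meaning to this problem.

\subsection{The problem of one player}
Here a player observes $B$ and a \emph{public noise} $\W$. This is a Brownian motion independent of $B$, whose first components are $W$. In the game $\W=W$, but larger public noises appear in Section 2. We work on an interval $[t,t']$ of length at most $T+1$, and all noises are restarted at time $t$.

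A \emph{strategy} $\pi$ consists of a deterministic grid $t=t_0<\dots<t_l=t'$ and, for each $j$, of a decision which is a Borel function of the paths of $(\W,B)$ on $[t,t_j]$. A decision is a list of jumps, followed either by exit or by an action kept until $t_{j+1}$. The lengths of the lists are bounded by a constant depending on $\pi$. A strategy can be used from any initial position, and its grid can be refined at will.

We write $X_s$ and $X_{s+}$ for the positions just before and just after the decision at time $s$. The total cost of the interventions made at times in a set $I$ is $c_I$. A player who has left sits at a cemetery point, where all functions vanish.

An \emph{environment} is a pair $e=(F,G)$ built on the public noise. Here $F$ is a progressively measurable process with values in a compact subset of $C(\T\times A)$, and $G$ is a random variable with values in a compact subset of $C(\T)$. We set $\|e\|=\E[\int_t^{t'}\|F_s\|ds+\|G\|]$ and
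\[
J(x,\pi;e)=\E\Big[\int_t^{t'}F_s(X_s,\alpha_s)ds+c_{[t,t']}+G(X_{t'+})\Big],\qquad v(e)(x)=\inf_\pi J(x,\pi;e).
\]
For $s\in[t,t']$, freezing the public noise on $[t,s]$ gives an environment on $[s,t']$. Its value $v_s$ is a random function, called the \emph{continuation value}. The following facts are classical in nature; they are proved in Appendix \ref{appA}.

\begin{Lemma}\label{one}
\begin{enumerate}
\item[(a)] $\|v(e)-v(e')\|\le\|e-e'\|$.
\item[(b)] $v(e)$ lies in a compact subset of $\K$. This subset depends only on the data and on the compact sets containing the values of $F$ and $G$.
\item[(c)] $v(e)$ is also the value on $[t,s]$ in the environment $(F,v_s)$.
\item[(d)] Adding independent components to the public noise does not change $v(e)$.
\end{enumerate}
\end{Lemma}

\subsection{Approximate equilibria}
Let $\W=W$. A \emph{population} $\Pi$ starting from $(t,m)$ is a measurable family $(x^\lambda,\pi^\lambda)$ of initial positions and strategies on $[t,T]$. The label $\lambda$ runs over a standard Borel space with a finite measure $\rho$, and $m$ is the image of $\rho$ by $\lambda\mapsto x^\lambda$. The strategies share a grid and a bound on the number of jumps. Labels allow mixed strategies. Two populations can be mixed in any proportion, by taking the disjoint union of their labels.

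A population generates the flows
\[
\la\phi,\nu_s\ra=\int\E[\phi(X^\lambda_s,\alpha^\lambda_s)\mid W]\,\rho(d\lambda),\qquad
\la\phi,m_s\ra=\int\E[\phi(X^\lambda_s)\mid W]\,\rho(d\lambda),
\]
and likewise $m_{T+}$. These define the environment $e^\Pi=(f(\nu_\cdot),g(m_{T+}))$ and the value $v^\Pi=v(e^\Pi)$. In an environment $e=(F,G)$, the total cost of $\Pi$ is
\begin{equation}\label{cost}
J(\Pi;e)=\int J(x^\lambda,\pi^\lambda;e)\rho(d\lambda)=\E\Big[\int_t^T\la F_s,\nu_s\ra ds+\la G,m_{T+}\ra\Big]+c(\Pi),
\end{equation}
where $c(\Pi)$ is the total expected cost of its interventions. The \emph{gap}
\[
\gamma(\Pi)=J(\Pi;e^\Pi)-\la v^\Pi,m\ra\ge0
\]
is the total amount that the players could gain by deviating individually. Thus a population with a small gap is an approximate equilibrium.

For two populations starting at the same time $t$, Hypothesis \ref{h2} gives
\begin{equation}\label{D}
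\begin{aligned}
D(\Pi,\Pi')&:=J(\Pi;e^\Pi)-J(\Pi;e^{\Pi'})+J(\Pi';e^{\Pi'})-J(\Pi';e^\Pi)\\
&=\E\Big[\int_t^T\la f(\nu_s)-f(\nu'_s),\nu_s-\nu_s'\ra ds+\la g(m_{T+})-g(m'_{T+}),m_{T+}-m'_{T+}\ra\Big]\ge0 .
\end{aligned}
\end{equation}

\begin{Prop}\label{eq}
Under Hypothesis \ref{h2}, from every $(t,m)$ there start populations with arbitrarily small gap.
\end{Prop}

\begin{proof}
Pairing with a dense sequence of continuous functions, suitably weighted, embeds $\M$ and $\N$ affinely as compact convex subsets of $\ell^2$. So $q(\Pi)=(\nu,m_{T+},c(\Pi))$ is a point of the Hilbert space
\[
L^2([t,T]\times\Omega;\ell^2)\times L^2(\Omega;\ell^2)\times\mathbb R .
\]
Let $Q$ be the closure of the set of those points for which $c(\Pi)\le C_1$. Populations can be mixed and $c(\Pi)$ is bounded below, so $Q$ is convex and weakly compact.

We only consider environments with values in the ranges of $f$ and $g$. The formulas above define $e^q$ and $J(q;e)$ for $q\in Q$, and \eqref{D} still holds. Both are norm continuous in their arguments. Moreover $J(\cdot;e)$ is affine, hence weakly continuous. If $C_1$ is large, then
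\[
\min_QJ(\cdot;e)=\la v(e),m\ra .
\]
Indeed, one can use one nearly optimal strategy on each cell of a suitable finite partition of $\T$. The cost of their interventions is bounded, because $f$ and $g$ are.

Given $q_1,\dots,q_n\in Q$, the matrix $M_{ij}=J(q_i;e^{q_j})-J(q_j;e^{q_j})$ satisfies $M_{ij}+M_{ji}\le0$ by \eqref{D}. By von Neumann's minimax theorem, there is a probability vector $p$ with $\sum_ip_iM_{ij}\le0$ for all $j$. The weakly closed sets
\[
\{q\in Q:\ J(q;e^{q'})\le J(q';e^{q'})\},\qquad q'\in Q,
\]
therefore have the finite intersection property. Let $q^*$ belong to all of them.

For $q\in Q$ and $\tau\in(0,1)$, take $q'=(1-\tau)q^*+\tau q$. We obtain $J(q^*;e^{q'})\le J(q;e^{q'})$. Letting $\tau\to0$ shows that $J(q^*;e^{q^*})=\la v(e^{q^*}),m\ra$. By Lemma \ref{one}(a), the gaps of populations converging to $q^*$ tend to zero.
\end{proof}

The point $q^*$ is an exact relaxed equilibrium, and it is adapted to the common noise.

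\subsection{Two elementary lemmas}

\begin{Lemma}\label{minty}
Let $V:\M\to C(\T)$ be continuous, $v\in C(\T)$ and $|\mu|<1$. If $\la V(m)-v,m-\mu\ra\ge0$ for all $m\in\M$, then $V(\mu)=v$ on the support of $\mu$. Consequently, if $V,V'$ are continuous and $\la V(m)-V'(\mu),m-\mu\ra\ge0$ for all $m,\mu\in\M$, then $V=V'$.
\end{Lemma}

\begin{proof}
Take $m=\mu+\epsilon\delta_x$ and $m=(1-\epsilon)\mu$, and let $\epsilon\to0$. This gives $V(\mu)\ge v$ and $\la V(\mu)-v,\mu\ra\le0$. For the second claim, the measures with full support and mass less than one are dense in $\M$.
\end{proof}

\begin{Lemma}\label{restore}
Let $u\in\K$ and $\phi\in C(\T)$ satisfy $\|\phi-u\|\le\eta$. Put $\kappa=k_0/(k_0+2\eta)$, and let $C\ge1+2\|u\|/k_0$. Then $\kappa\phi-C\eta\in\K$. In particular, smooth functions are dense in $\K$.
\end{Lemma}

\begin{proof}
We have $\kappa(\phi(x)-\phi(x+\xi))\le\kappa(k(x,\xi)+2\eta)\le k(x,\xi)$. Also $\kappa\phi\le u+(1-\kappa)\|u\|+\eta\le\psi+C\eta$.
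\end{proof}

\section{Monotone solutions of the master equation}

\subsection{Definition and main theorem}
A \emph{probe} is a finite list of weights $p_i\ge0$ and actions $a_i\in A$, $1\le i\le n$, with $\sum p_i\le1$. Let $B^1,\dots,B^n$ be new independent copies of $B$, and take $\W=(W,B^1,\dots,B^n)$. Let $Y^i$ solve \eqref{sde} with the constant action $a_i$ and the noises $(B^i,W)$. The state of the probe is the diffusion
\[
Z=(Y^1,\dots,Y^n,\ \W\bmod1),
\]
which lives on a finite dimensional torus $\Z$. For $z=(y_1,\dots,y_n,w)\in\Z$ we set
\[
\mu[z]=\sum_ip_i\delta_{y_i},\qquad\nu[z]=\sum_ip_i\delta_{(y_i,a_i)} .
\]
Let $\LL$ be the generator of $Z$. Let $\LL^a$ be the generator of $(X,Z)$, where $X$ solves \eqref{sde} with the constant action $a$.

A \emph{test pair} on $[t,t']$ consists of two smooth functions $\varphi(r,x,z)$ and $\theta(r,z)$, with $\varphi(r,\cdot,z)\in\K$ for all $(r,z)$. Because of this constraint, It\^o's formula gives, for every strategy and every $s\in[t,t']$,
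\begin{equation}\label{ito}
\varphi(t,X_t,Z_t)\le\E\Big[c_{[t,s)}+\varphi(s,X_s,Z_s)-\int_t^s(\partial_t+\LL^{\alpha_r})\varphi(r,X_r,Z_r)\,dr\Big].
\end{equation}
Given a function $U$, a probe and a test pair, we define
\begin{align*}
\Phi(r,z,m)&=\la U(r,m),m-\mu[z]\ra-\la\varphi(r,\cdot,z),m\ra-\theta(r,z),\\
R(r,z,\nu)&=\int(\partial_t+\LL^a)\varphi(r,x,z)\,\nu(dx,da)+(\partial_t+\LL)\theta(r,z)+\la f(\nu),\nu-\nu[z]\ra .
\end{align*}
Note that $R$ does not involve $U$.

Suppose that $U$ is the value function and that $(m_s,\nu_s)$ is an equilibrium. The crowd acts optimally, whereas the particles of the probe need not. Together with \eqref{ito}, this suggests that $\Phi(s,Z_s,m_s)+\int_t^sR(r,Z_r,\nu_r)dr$ is a supermartingale. Starting from a minimum point, $\Phi$ cannot decrease, so $R$ should be nonpositive there. We make this the definition. For $\mu\in\M$ and $\phi\in C(\T)$, let
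\[
\Gamma_t(\mu,\phi)=\min_{m\in\M}\big\{\la U(t,m),m-\mu\ra-\la\phi,m\ra\big\}.
\]
If $U$ is continuous then so is $\Gamma$, and $\Gamma$ is $1$-Lipschitz in $\phi$.

\begin{Def}\label{def}
A function $U\in C([0,T]\times\T\times\M)$ is a \emph{monotone solution} of the master equation if the following three conditions hold.
\begin{enumerate}
\item[(i)] $U(t,m)\in\K$ for all $(t,m)$.
\item[(ii)] Consider a probe and a test pair on $[t,t']$, with $0\le t<t'\le T$. Suppose that the minimum of $\Phi$ over $[t,t']\times\Z\times\M$ is attained at some point of $\{t\}\times\{z\}\times\M$. Then there is $\nu\in\N$ such that $(t,z,\bar\nu)$ is a minimum point and
\[
R(t,z,\nu)\le0 .
\]
\item[(iii)] For all $\mu\in\M$ and $\phi\in\K$,
\[
\Gamma_T(\mu,\phi)\ge\min_{m\in\M}\big\{\la g(m),m-\mu\ra-\la\phi,m\ra\big\}.
\]
\end{enumerate}
\end{Def}

\begin{Rem}
The test functions are affine in $m$ and otherwise depend on finitely many variables. As in \cite{B21}, the interventions appear only through a constraint on $U$ and on the test function.
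\end{Rem}

\begin{Rem}
Assume Hypothesis \ref{h2}. If $g(\mu)\in\K$ for all $\mu$, then (iii) is equivalent to $U(T,\cdot)=g$: take $\phi=g(\mu)$ and use Lemma \ref{minty}. In general, the players who intervene at time $T$ change the cost of the others. For this reason (iii) differs from the condition $U=\min(g,0)$ proposed for stopping in \cite[Section 3.5]{B21}; see Example \ref{ex1}.
\end{Rem}

\begin{Theorem}\label{main}
Under Hypotheses \ref{h1} and \ref{h2}, the master equation has at most one monotone solution. If Hypothesis \ref{h3} also holds, it has exactly one. This solution $U$ is monotone in $m$, and it is the value function of the game: there is a modulus of continuity $\omega$ such that
\begin{equation}\label{value}
\|v^\Pi-U(t,m)\|\le\omega(\gamma(\Pi))
\end{equation}
for every $(t,m)$ and every population $\Pi$ starting from $(t,m)$.
\end{Theorem}

\subsection{Uniqueness}
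In this subsection Hypothesis \ref{h2} holds and $U$ is a monotone solution. We first follow $\Gamma$ along a probe. Put $\ell(z)=\la f(\nu[z]),\nu[z]\ra$.

\begin{Lemma}\label{step}
Let $0\le t<s\le T$, and let a probe start from $z$ at time $t$. Let $G$ be a function of the path of $\W$ on $[t,s]$, with values in a compact subset of $\K$. Let $v$ be the value on $[t,s]$ in the environment $(f(\nu[Z_\cdot]),G)$. Then
\begin{equation}\label{stepin}
\Gamma_t(\mu[z],v)\ge\E\Big[\Gamma_s(\mu[Z_s],G)-\int_t^s\ell(Z_r)\,dr\Big].
\end{equation}
\end{Lemma}

\begin{proof}
\emph{Step 1: $G=\zeta(Z_s)$, with $\zeta:\Z\to\K$ continuous.}
For $r\in[t-1,s]$, let $u(r,x,z)$ be the value on $[r,s]$ when $X_r=x$ and $Z_r=z$. Then $u(s,\cdot,z)=\zeta(z)$, since $\zeta(z)\in\K$. By Lemma \ref{one}(a,b), $u$ is continuous in $(x,z)$, uniformly in $r$.

It is also continuous in $r$. By Lemma \ref{one}(c), for $r<r'$ the function $u(r,\cdot,z)$ is the value on $[r,r']$ with terminal cost $u(r',\cdot,Z_{r'})$. When $r'-r$ is small, this cost is close in $L^1$ to $u(r',\cdot,z)$. By Lemma \ref{restore} and compactness, the latter is close to a smooth $\phi\in\K$ taken from a finite family. With terminal cost $\phi$, the value is $\phi+O(r'-r)$. The lower bound follows from \eqref{ito}, and the upper bound from making no intervention. Lemma \ref{one}(a) then gives the continuity.

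By Lemma \ref{one}(c) again, for every constant action $a$,
\[
u(r,x,z)\le\E\Big[\int_r^{r'}f(X_\tau,a,\nu[Z_\tau])\,d\tau+u(r',X_{r'},Z_{r'})\Big].
\]
Let $\theta_0(r,z)$ be the right side of \eqref{stepin} for the probe started from $z$ at time $r$. This function is continuous, and
\[
\theta_0(r,z)=\E\Big[-\int_r^{r'}\ell(Z_\tau)d\tau+\theta_0(r',Z_{r'})\Big].
\]
Fix $\eta>0$. We apply the smoothing Lemma \ref{smooth} to $u$ and to $\theta_0$, and correct the first result by Lemma \ref{restore}. This yields a test pair $(\varphi,\theta_1)$ on $[t,s]$ with $\|\varphi-u\|\le\eta$, $\|\theta_1-\theta_0\|\le\eta$, and
\[
(\partial_t+\LL^a)\varphi\ge-f(x,a,\nu[z])-\eta\quad\text{for all }a,\qquad(\partial_t+\LL)\theta_1\ge\ell-\eta .
\]
Take $\theta=\theta_1-3\eta(s-r)$. For the pair $(\varphi,\theta)$ and every $(r,z,\nu)$,
\[
R(r,z,\nu)\ge\la f(\nu)-f(\nu[z]),\nu-\nu[z]\ra+\eta>0 .
\]
By (ii), applied on the intervals $[r,s]$, the minimum of $\Phi$ over $[t,s]\times\Z\times\M$ can only be attained at time $s$. At that time $\Phi\ge-2\eta$, because $\theta_0(s,z)=\Gamma_s(\mu[z],\zeta(z))$. Hence $\Phi\ge-2\eta$ at time $t$ as well. Letting $\eta\to0$ gives \eqref{stepin}.

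\emph{Step 2: $G=\zeta(Z_{r_1},\dots,Z_{r_l})$, with $t<r_1<\dots<r_l=s$ and $\zeta:\Z^l\to\K$ continuous.}
We argue by induction on $l$. By Lemma \ref{one}(a,b), the continuation value at time $r_{l-1}$ is a continuous $\K$-valued function of $(Z_{r_1},\dots,Z_{r_{l-1}})$. Apply Step 1 on $[r_{l-1},s]$, with the past frozen. Then apply Lemma \ref{one}(c) and the induction hypothesis on $[t,r_{l-1}]$.

\emph{Step 3: the general case.}
Both sides of \eqref{stepin} are $1$-Lipschitz in $G$ for the norm $\E\|G\|$. In this norm, $G$ is a limit of finite sums $\sum_j\mathbf 1_{E_j}\phi_j$, where $\phi_j\in\K$ and the events $E_j$ form a partition. A continuous path is determined by its starting point and its reduction modulo $1$, so $Z$ generates the same $\sigma$-field as $\W$. Hence $(\mathbf 1_{E_j})_j$ is an $L^1$ limit of partitions of unity made of continuous functions of finitely many values of $Z$. Since $\K$ is convex, Step 2 applies to these approximations.
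\end{proof}

\begin{Theorem}\label{comp}
For every population $\Pi$ starting from $(t,\mu)$ and every $m\in\M$,
\[
\la U(t,m)-v^\Pi,m-\mu\ra\ge-\gamma(\Pi).
\]
\end{Theorem}

\begin{proof}
By the definition of the gap, the claim is that
\begin{equation}\label{claim}
\Gamma_t(\mu,v^\Pi)\ge-J(\Pi;e^\Pi).
\end{equation}

\emph{Step 1: a finite sample of players.}
Fix labels $\lambda_1,\dots,\lambda_n$, and give each the weight $p_i=|\mu|/n$. Player $i$ starts from $x^{\lambda_i}$ and uses $\pi^{\lambda_i}$ with the noises $(B^i,W)$. Let $\mu^n_s$ and $\nu^n_s$ be the weighted empirical measures of the positions, and of the positions and actions, of those still in the game. Let $c_j$ be the weighted cost of their interventions at the grid time $t_j$.

With the public noise $\W=(W,B^1,\dots,B^n)$, the pair $e^n=(f(\nu^n_\cdot),g(\mu^n_{T+}))$ is an environment. Let $v^n_s$ be its continuation values. Thus $v^n_s$ is the value of an additional player, who observes the sample and does not influence it.

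At a grid time, (i) gives $\la U(t_j,m),\mu^n_{t_j}\ra\le c_j+\la U(t_j,m),\mu^n_{t_j+}\ra$ for all $m$. Hence
\[
\Gamma_{t_j}(\mu^n_{t_j},v^n_{t_j})\ge\Gamma_{t_j}(\mu^n_{t_j+},v^n_{t_j})-c_j .
\]
Now freeze the public noise up to $t_j$. Until $t_{j+1}$ the sample is a probe, in which the players who have left get weight zero. Lemmas \ref{one}(c) and \ref{step} give
\[
\Gamma_{t_j}(\mu^n_{t_j+},v^n_{t_j})\ge\E\Big[\Gamma_{t_{j+1}}(\mu^n_{t_{j+1}},v^n_{t_{j+1}})-\int_{t_j}^{t_{j+1}}\la f(\nu^n_r),\nu^n_r\ra dr\ \Big|\ \W_{[t,t_j]}\Big].
\]
At the final time, write $\mu'=\mu^n_{T+}$. We have $v^n_T\in\K$ and $v^n_T\le g(\mu')$. By (iii) and the monotonicity of $g$,
\[
\Gamma_T(\mu',v^n_T)\ge\min_m\big\{\la g(\mu'),m-\mu'\ra-\la v^n_T,m\ra\big\}\ge-\la g(\mu'),\mu'\ra .
\]
Chaining these inequalities, we obtain
\begin{equation}\label{sample}
\Gamma_t(\mu^n_t,v(e^n))\ge-\E\Big[\int_t^T\la f(\nu^n_r),\nu^n_r\ra dr+\sum_jc_j+\la g(\mu^n_{T+}),\mu^n_{T+}\ra\Big].
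\end{equation}

\emph{Step 2: the law of large numbers.}
If $\mu=0$, then \eqref{sample} with an empty sample is already \eqref{claim}. Otherwise, draw the labels independently with law $\rho/|\mu|$. Given $W$, the sampled players are independent and identically distributed. So $\mu^n_t\to\mu$, $\mu^n_{T+}\to m_{T+}$ and, for each $r$, $\nu^n_r\to\nu_r$, all in probability.

By dominated convergence, $\|e^n-e^\Pi\|\to0$ in mean over the labels. By Lemma \ref{one}(a,d), $v(e^n)\to v^\Pi$ in mean. The right side of \eqref{sample}, averaged over the labels, tends to $-J(\Pi;e^\Pi)$. This proves \eqref{claim}.
\end{proof}

\begin{proof}[Proof of uniqueness in Theorem \ref{main}]
Let $\mu$ have full support and mass less than one. By Proposition \ref{eq} and Lemma \ref{one}(b), there are populations starting from $(t,\mu)$ whose gaps tend to zero and whose values converge to some $v$. By Theorem \ref{comp} and Lemma \ref{minty}, every monotone solution satisfies $U(t,\mu)=v$. Such measures $\mu$ are dense in $\M$.
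\end{proof}

\subsection{Stability}

\begin{Prop}\label{stab}
Consider a sequence of data $(b,\sigma,\sigma_0,f,g,\psi,k)_n$ which converges uniformly, with $A$ and $\Xi$ fixed. Assume that all these data and their limit satisfy Hypothesis \ref{h1}. If corresponding monotone solutions $U_n$ converge uniformly to $U$, then $U$ is a monotone solution for the limit data.
\end{Prop}

\begin{proof}
Condition (i) passes to the limit. Let $\varphi$ be bounded with values in $\K$. Since $k\ge k_0$, there are $\kappa_n\to1$ and $\eta_n\to0$ such that $\varphi_n=\kappa_n\varphi-\eta_n$ satisfies the $n$-th constraint. This gives (iii).

In (ii), subtract from $\theta$ a smooth function which vanishes to fourth order at $(t,z)$ and is positive elsewhere. This changes neither $R(t,z,\cdot)$ nor the minimizing measures at $(t,z)$. The minimum points $(t_n,z_n)$ for $(U_n,\varphi_n,\theta)$ then converge to $(t,z)$. Apply (ii) to $U_n$ on $[t_n,t']$, and take a limit point of the resulting measures $\nu_n$.
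\end{proof}

\section{The value function of the game}
We now assume Hypotheses \ref{h1}--\ref{h3} and prove the rest of Theorem \ref{main}.

\subsection{Construction}
By Hypothesis \ref{h3} and compactness, for each $\eta>0$ there is $C_\eta$ such that
\[
\|f(\nu)-f(\nu')\|\le\eta+C_\eta\la f(\nu)-f(\nu'),\nu-\nu'\ra ,
\]
and likewise for $g$. So $\|e^\Pi-e^{\Pi'}\|\le\omega(D(\Pi,\Pi'))$, where $\omega(r)=\inf_\eta\{(T+1)\eta+C_\eta r\}$ is a concave modulus.

Let $\Pi$ and $\Pi'$ start from $(t,m)$ and $(t,m')$. Since $J(\Pi;e^{\Pi'})\ge\la v^{\Pi'},m\ra$ and $J(\Pi';e^\Pi)\ge\la v^\Pi,m'\ra$,
\[
0\le D(\Pi,\Pi')\le\la v^\Pi-v^{\Pi'},m-m'\ra+\gamma(\Pi)+\gamma(\Pi').
\]
Take first $m=m'$. By Lemma \ref{one}(a) and Proposition \ref{eq}, $v^\Pi$ converges as $\gamma(\Pi)\to0$. We call the limit $U(t,m)$. It satisfies \eqref{value}.

For general $m$ and $m'$, the same inequality shows that $U(t,\cdot)$ is monotone and that
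\begin{equation}\label{modulus}
\|U(t,m)-U(t,m')\|\le\omega\big(\la U(t,m)-U(t,m'),m-m'\ra\big).
\end{equation}
By Lemma \ref{one}(b), all the $U(t,m)$ lie in one compact set $\mathcal V\subset\K$. This proves (i). The bracket in \eqref{modulus} is at most $2\sup_{v\in\mathcal V}|\la v,m-m'\ra|$. Hence the maps $U(t,\cdot):\M\to\mathcal V$ are equicontinuous.

\subsection{Dynamic programming}
For a population $\Pi$ starting at time $t$, let $C_{t,s}$ be its total expected cost on $[t,s)$. It is the sum of $\E\int_t^s\la f(\nu_r),\nu_r\ra dr$ and of the expected cost of the interventions in $[t,s)$. Put $\epsilon(\Pi)=\gamma(\Pi)+2\omega(\gamma(\Pi))$.

\begin{Prop}\label{dpp}
Let $\Pi$ start from $(t,m)$, and let $s\in[t,T]$. Let $Y$ solve \eqref{sde} from $Y_t=y$ with a constant action $a$. Then
\begin{align}
C_{t,s}+\E\la U(s,m_s),m_s\ra&\le\la U(t,m),m\ra+\epsilon(\Pi),\label{dp1}\\
U(t,y,m)&\le\E\Big[\int_t^sf(Y_r,a,\nu_r)dr+U(s,Y_s,m_s)\Big]+\epsilon(\Pi).\label{dp2}
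\end{align}
Consequently, for every probe started from $z$ and every test pair on $[t,s]$,
\begin{equation}\label{super}
\E\Big[\Phi(s,Z_s,m_s)+\int_t^sR(r,Z_r,\nu_r)\,dr\Big]\le\Phi(t,z,m)+2\epsilon(\Pi).
\end{equation}
\end{Prop}

\begin{proof}
Freeze $W$ on $[t,s]$, add the path of $B$ on $[t,s]$ to the label, and discard the players who have left. This defines a population $\Pi^s$ starting from $(s,m_s)$. It generates the frozen environment, so its value is the continuation value $v_s$ of $e^\Pi$. Splitting the cost at time $s$ gives
\[
\la v^\Pi,m\ra+\gamma(\Pi)=C_{t,s}+\E\la v_s,m_s\ra+\E\gamma(\Pi^s).
\]
By Lemma \ref{one}(c), $\la v^\Pi,m\ra\le C_{t,s}+\E\la v_s,m_s\ra$. Hence $\E\gamma(\Pi^s)\le\gamma(\Pi)$. By \eqref{value} and Jensen's inequality,
\[
\E\|v_s-U(s,m_s)\|\le\omega(\gamma(\Pi)).
\]
Now \eqref{dp1} follows from the first identity, and \eqref{dp2} from Lemma \ref{one}(c).

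To obtain \eqref{super}, add the following four relations: inequality \eqref{dp1}; inequality \eqref{dp2} for each particle of the probe, with weight $p_i$; inequality \eqref{ito} integrated over the labels; and It\^o's formula for $\theta(r,Z_r)$. The costs of the interventions cancel. We use here that the $B^i$ are independent of $(B,W)$, so conditioning on $\W$ or on $W$ gives the same flows.
\end{proof}

\subsection{The value function is a monotone solution}
\emph{Continuity in time.} Suppose that $t_n<s_n$ and $s_n-t_n\to0$. By Ascoli's theorem, we may assume that $U(t_n,\cdot)\to V$ and $U(s_n,\cdot)\to V'$ uniformly. We must show that $V=V'$.

Apply \eqref{super} with $\theta=0$ and with $\varphi$ equal to a smooth $\phi\in\K$, and let $\gamma(\Pi)\to0$. This gives
\[
\la U(t_n,m),m-\mu[z]\ra-\la\phi,m\ra\ge\E\,\Gamma_{s_n}(\mu[Z_{s_n}],\phi)-C_\phi(s_n-t_n).
\]
In the limit,
\[
\la V(m),m-\mu\ra-\la\phi,m\ra\ge\min_{m'}\big\{\la V'(m'),m'-\mu\ra-\la\phi,m'\ra\big\}.
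\]
This holds for finitely supported $\mu$ and smooth $\phi\in\K$. By density, it holds for all $\mu\in\M$ and $\phi\in\K$. Choose $\phi=V'(\mu)$. As $V'$ is monotone, the right side equals $-\la V'(\mu),\mu\ra$. So $\la V(m)-V'(\mu),m-\mu\ra\ge0$, and $V=V'$ by Lemma \ref{minty}.

\emph{Condition (ii).} Let $(t,z,m)$ be a minimum point of $\Phi$. Adding a constant to $\theta$, we may assume that the minimum is $0$. For small $h>0$, choose a population starting from $(t,m)$ with $2\epsilon(\Pi)\le h^2$. Since $\Phi\ge0$ and $R$ is bounded, \eqref{super} gives
\[
\E\,\Phi(r,Z_r,m_r)\le Ch\quad\text{for }t\le r\le t+h,\qquad\frac1h\,\E\int_t^{t+h}R(r,Z_r,\nu_r)\,dr\le h .
\]
Let $P_h$ be the law of $\nu_r$ when $r$ is drawn uniformly from $[t,t+h]$. Let $P$ be a limit point of $P_h$ as $h\to0$. We have $\bar\nu_r=m_r$, and $Z_r\to z$ in probability. Therefore
\[
\int\Phi(t,z,\bar\nu)\,P(d\nu)=0,\qquad\int R(t,z,\nu)\,P(d\nu)\le0 .
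\]
So some $\nu$ satisfies both $\Phi(t,z,\bar\nu)=0$ and $R(t,z,\nu)\le0$. This argument allows the crowd to move at once to another minimizer.

\emph{Condition (iii).} Let $\Pi$ start from $(T,m)$, put $m'=m_{T+}$, and let $\phi\in\K$. We have
\[
\la v^\Pi,m\ra+\gamma(\Pi)=c(\Pi)+\la g(m'),m'\ra,\qquad v^\Pi\le g(m'),\qquad\la\phi,m\ra\le c(\Pi)+\la\phi,m'\ra .
\]
Hence
\[
\la v^\Pi,m-\mu\ra-\la\phi,m\ra\ge\la g(m'),m'-\mu\ra-\la\phi,m'\ra-\gamma(\Pi).
\]
Bound the right side below by minimizing over $m'$, and let $\gamma(\Pi)\to0$. This proves (iii) and completes the proof of Theorem \ref{main}. \qed

\begin{Rem}
The set $\mathcal V$ and the constants $C_\phi$ depend on $b,\sigma,\sigma_0$ only through their bounds and Lipschitz constants. So the continuity argument applies unchanged to a sequence of coefficients with common bounds and Lipschitz constants. By Proposition \ref{stab} and uniqueness, $U$ depends continuously on such coefficients. In particular, vanishing viscosity approximations converge uniformly.
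\end{Rem}

\subsection{Consistency}
Call $U$ \emph{smooth} if $U$, $\partial_tU$, $\delta U/\delta m$ and $\delta^2U/\delta m^2$ are jointly continuous, together with their derivatives of order at most two in each space variable. Without interventions, It\^o's formula for conditional laws \cite[Section 4.3]{CD} then gives, for any population and any player,
\begin{equation}\label{ito2}
\E\,U(s,X_s,m_s)=U(t,x,m)+\E\int_t^s\big[H(r,X_r,\alpha_r,\nu_r)-f(X_r,\alpha_r,\nu_r)\big]dr .
\end{equation}

\begin{Prop}
Suppose that $\Xi=\emptyset$ and $\psi\equiv+\infty$, and let $U$ be smooth. If $U$ solves \eqref{me} with $U(T,\cdot)=g$, then it is a monotone solution. The converse holds if $\sigma_0$ does not depend on $a$.
\end{Prop}

\begin{proof}
For the first claim, only (ii) needs a proof. Let $(t,z,m)$ be a minimum point of $\Phi$, and take $\nu$ from \eqref{me}. Let every player keep the action that $\nu$ assigns to her. By \eqref{ito2},
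\[
0\le\frac{d}{ds}\Big|_{s=t+}\E\,\Phi(s,Z_s,m_s)=\la H(t,\cdot,\cdot,\nu),\nu-\nu[z]\ra-R(t,z,\nu)\le-R(t,z,\nu).
\]

Conversely, a monotone solution is the value function, so it equals $g$ at time $T$. Fix $t<T$ and $m$, and write $H(\nu)=H(t,\cdot,\cdot,\nu)$. Construct $P$ as in the proof of (ii). As there are no interventions, $P$ is carried by $\{\bar\nu=m\}$. From \eqref{dp1}, \eqref{dp2} and \eqref{ito2},
\[
H^*:=\int H(\nu)\,P(d\nu)\ge0,\qquad\int\la H(\nu),\nu\ra\,P(d\nu)\le0 .
\]
On $\{\bar\nu=m\}$, the function $H(\nu)-f(\nu)-L^aU$ is affine in $\nu$ and independent of $a$. So, with $\nu^*=\int\nu\,P(d\nu)$,
\[
\int\la H(\nu),\nu\ra\,P(d\nu)=\la H^*,\nu^*\ra+\int\la f(\nu)-f(\nu^*),\nu-\nu^*\ra\,P(d\nu).
\]
Both terms on the right are nonnegative, hence zero. By Hypothesis \ref{h3}, $f(\nu)=f(\nu^*)$ for $P$-almost every $\nu$. Thus $H^*=H(\nu^*)$, and $\nu^*$ satisfies \eqref{me}.
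\end{proof}

\section{Regularity and two examples}
Let $\mathbf d$ be the bounded Lipschitz distance on $\M$.

\begin{Prop}\label{holder}
Suppose that $\|f(\nu)-f(\nu')\|^2\le C\la f(\nu)-f(\nu'),\nu-\nu'\ra$, and likewise for $g$. Then $U$ is Lipschitz in $m$ for the total variation norm. If moreover $f,g,\psi$ are uniformly Lipschitz in $x$ and $k$ does not depend on $x$, then
\[
\|U(t,m)-U(t,m')\|\le C'\,\mathbf d(m,m')^{1/2}.
\]
\end{Prop}

\begin{proof}
By the Cauchy--Schwarz inequality, \eqref{modulus} holds with $\omega(r)=C'\sqrt r$. This gives the first claim. Under the additional assumptions, using the same strategy from two initial points shows that $U$ is Lipschitz in $x$. The bracket in \eqref{modulus} is then at most a multiple of $\mathbf d(m,m')$.
\end{proof}

In the two examples below, $b$, $\sigma$, $\sigma_0$, $f$ and $\psi$ are zero, and $\Xi=\emptyset$. The only decision is whether to leave. If $m'$ is the measure of the players who stay, the value is $\min(g(m'),0)$.

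\begin{Ex}[The exponent $1/2$ is optimal]\label{ex1}
Let $g(x,m)=h(x)+|m|$, where $h$ is smooth, $h(x_0)=-1$, $h(y_0)=-\frac12$ and $Dh(y_0)\ne0$. Proposition \ref{holder} applies. For small $\epsilon>0$, choose $y_\epsilon=y_0+O(\epsilon)$ with $h(y_\epsilon)=-\frac12-\epsilon$. Set
\[
m_1=\tfrac12\delta_{x_0}+\epsilon\delta_{y_0},\qquad m_2=\tfrac12\delta_{x_0}+\epsilon\delta_{y_\epsilon}.
\]
From $m_1$, the gap is zero if only the small atom leaves. From $m_2$, it is zero if everyone stays. Hence $U(t,x_0,m_1)=-\frac12$ and $U(t,x_0,m_2)=-\frac12+\epsilon$, while $\mathbf d(m_1,m_2)=O(\epsilon^2)$.

So even for smooth data, stopping puts the value function outside the classical and Lipschitz theories. Note also that $U(T,x_0,m_1)\ne\min(g(x_0,m_1),0)$.
\end{Ex}

\begin{Ex}[Hypothesis \ref{h3} cannot simply be dropped]
Take two points $x_1,x_2$ and smooth functions with $h_i(x_j)=\delta_{ij}$. Set
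\[
g(m)=\big(\la h_2,m\ra-\tfrac14\big)h_1-\big(\la h_1,m\ra-\tfrac14\big)h_2 .
\]
Hypothesis \ref{h2} holds, with equality. Start from $p\delta_{x_1}+\frac13\delta_{x_2}$.

If $0<p<\frac14$, the gap is zero when exactly the players at $x_2$ leave, and the value at $x_1$ is $-\frac14$. If $\frac14<p<\frac23$, the gap is zero when a mass $\frac14$ stays at each point, and the value at $x_1$ is $0$. By Theorem \ref{comp} and Lemma \ref{minty}, a monotone solution would take these values. So no continuous monotone solution exists.
\end{Ex}

\section{Conclusion and future perspectives}
Continuous monotone costs satisfying Hypothesis \ref{h3} suffice for the master equation to characterize the value of the game, whatever the degeneracy of the noise and whatever part of it is controlled. Stopping and impulses enter only through the convex set $\K$.

Our framework has limits. The state and action spaces are compact and the horizon is finite, whereas some of the works cited above allow unbounded or stationary problems. Local couplings are excluded, because they cannot be evaluated on a probe. The dynamics and the costs of intervention do not depend on the crowd. In particular, the question raised in \cite{B21} about exit costs depending on $m$ remains open.

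\appendix

\section{Proof of Lemma \ref{one}}\label{appA}
(a) For every strategy, $|J(x,\pi;e)-J(x,\pi;e')|\le\|e-e'\|$.

(b) Let $N$ be the number of jumps. Every strategy costs at least $-C+k_0\E N$, and making no intervention costs at most $C$. So $v(e)$ is bounded, and $\E N\le C$ for nearly optimal strategies. A player may exit at once, or add a jump at the start of any strategy. Hence $v(e)$ satisfies the inequalities defining $\K$.

It remains to prove equicontinuity. Let $X$ and $X'$ follow the same nearly optimal strategy for $x$, from $x$ and $x'$ respectively, and lift them to $\mathbb R^d$. Jumps do not affect $X-X'$, so $\E\sup|X-X'|^2\le C|x-x'|^2$, with $C$ independent of the strategy. Fix $\delta>0$. Modify the strategy used from $x'$ so that it makes no intervention from the first grid time at which $|X-X'|>\delta$.

Let $\varpi$ be a common modulus in $x$ for $F,G,\psi,k$. On the event $\{\sup|X-X'|\le\delta\}$, the two costs differ by at most $(C+N)\varpi(\delta)$. On its complement, the cost from $x'$ exceeds the cost from $x$ by at most $C+N\varpi(\delta)$, because the omitted jumps have positive costs. Therefore
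\[
v(e)(x')\le v(e)(x)+C\varpi(\delta)+C|x-x'|^2/\delta^2 ,
\]
and Ascoli's theorem applies.

(c) Freezing all the noises on $[t,s]$ turns a strategy on $[t,t']$ into a strategy on $[s,t']$. Hence
\[
J(x,\pi;e)\ge\E\Big[\int_t^sF_r(X_r,\alpha_r)dr+c_{[t,s)}+v_s(X_s)\Big],
\]
which gives one inequality.

Conversely, take a strategy on $[t,s]$ for the environment $(F,v_s)$. Since $v_s\in\K$, we may assume that it does not intervene at time $s$. Consider the environments on $[s,t']$ with values in the given compact sets. They form a separable metric space $\mathcal E$. The function $v$, and the cost of each fixed strategy, are continuous on $\T\times\mathcal E$. So, for $\epsilon>0$, this space is covered by countably many open sets, on each of which a single strategy is $\epsilon$-optimal.

With probability at least $1-\epsilon$, the player has left or the pair formed by $X_s$ and the frozen environment lies in a fixed finite union of these sets. Continue with the corresponding strategy, on a common grid, and make no intervention in the remaining case. The resulting strategy on $[t,t']$ has an additional cost of at most $C\epsilon$.

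(d) Freeze the added components and use Fubini's theorem. \qed

\section{Smooth subsolutions}
Consider a diffusion $dS=\beta(S,a)\,dr+\Sigma(S,a)\,d\mathbf B$ on a finite dimensional torus $\mathcal S$, with generator $\mathcal G^a$. The coefficients are continuous, and Lipschitz in $S$ uniformly in $a\in A$.

\begin{Lemma}\label{smooth}
Let $F\in C(\mathcal S\times A)$ and $u\in C([t-1,s]\times\mathcal S)$. Suppose that
\[
u(r,y)\le\E\Big[\int_0^hF(S_\tau,a)\,d\tau+u(r+h,S_h)\Big]
\]
for every constant action $a$, every starting point $S_0=y$, and all $t-1\le r\le r+h\le s$. Then for each $\eta>0$ there is a smooth function $\phi$ on $[t,s]\times\mathcal S$ such that
\[
\|\phi-u\|\le\eta,\qquad(\partial_t+\mathcal G^a)\phi+F(\cdot,a)\ge-\eta\quad\text{for all }a\in A .
\]
\end{Lemma}

\begin{proof}
We regard all functions as periodic functions on Euclidean space. For $0<\epsilon<1$, let
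\[
u^\epsilon(r,y)=\max_{y'}\big\{u(r,y')-|y-y'|^2/\epsilon\big\}.
\]
Below, $\delta_\epsilon$ denotes quantities which tend to zero with $\epsilon$, uniformly in all other variables. As $u$ is bounded and uniformly continuous, $\|u^\epsilon-u\|\le\delta_\epsilon$. Moreover $|y-y'|^2/\epsilon\le\delta_\epsilon$ at every maximizer $y'$.

Fix $y_0$ and $a$, and put $\Delta_h=\beta(y_0,a)h+\Sigma(y_0,a)\mathbf B_h$. Let $|y-y_0|\le\epsilon$, and let $S$ start from a maximizer $y'$ for $(r,y)$. It\^o's formula and the Lipschitz bounds give, for $h\le1$,
\[
\E|y+\Delta_h-S_h|^2\le|y-y'|^2+Ch\big(|y-y'|^2+\epsilon^2+h\big).
\]
Combining this with the assumption on $u$, we find
\begin{align*}
u^\epsilon(r,y)&\le\E\Big[\int_0^hF(S_\tau,a)d\tau+u(r+h,S_h)-\frac{|y+\Delta_h-S_h|^2}{\epsilon}\Big]+h\delta_\epsilon+\frac{Ch^2}{\epsilon}\\
&\le\E\,u^\epsilon(r+h,y+\Delta_h)+h\big(F(y_0,a)+\delta_\epsilon\big)+o(h),
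\end{align*}
where $o(h)$ is uniform in $(r,y)$ for fixed $\epsilon$.

Let $\phi$ be the convolution of $u^\epsilon$ with a smooth probability density supported in $(0,\epsilon)\times B(0,\epsilon)$. It is smooth on $[t,s]\times\mathcal S$, and $\|\phi-u\|\le\delta_\epsilon$. Since $\Delta_h$ does not depend on $(r,y)$, we can average the last inequality. For $t\le r<r+h\le s$, this gives
\[
\phi(r,y_0)\le\E\,\phi(r+h,y_0+\Delta_h)+h\big(F(y_0,a)+\delta_\epsilon\big)+o(h).
\]
Dividing by $h$ and letting $h\to0$ yields $(\partial_t+\mathcal G^a)\phi(r,y_0)+F(y_0,a)\ge-\delta_\epsilon$. This extends to $r=s$ by continuity. It remains to take $\epsilon$ small.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BT} A. Barrasso and N. Touzi, Controlled diffusion mean field games with common noise and McKean--Vlasov second order backward SDEs, \emph{Theory Probab. Appl.} 66 (2022).
\bibitem{B18} C. Bertucci, Optimal stopping in mean field games, an obstacle problem approach, \emph{J. Math. Pures Appl.} 120 (2018).
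\bibitem{B20} C. Bertucci, Fokker--Planck equations of jumping particles and mean field games of impulse control, \emph{Ann. Inst. H. Poincar\'e C} 37 (2020).
\bibitem{B21} C. Bertucci, Monotone solutions for mean field games master equations: finite state space and optimal stopping, \emph{J. \'Ec. polytech. Math.} 8 (2021). We refer to the July 2020 version of arXiv:2007.11854.
\bibitem{B23} C. Bertucci, Monotone solutions for mean field games master equations: continuous state space and common noise, arXiv:2107.09531.
\bibitem{BM} C. Bertucci and C. Meynard, Noise through an additional variable for mean field games master equation on finite state space, arXiv:2402.05635.
\bibitem{BDT} G. Bouveret, R. Dumitrescu and P. Tankov, Mean-field games of optimal stopping: a relaxed solution approach, \emph{SIAM J. Control Optim.} 58 (2020).
\bibitem{CDLL} P. Cardaliaguet, F. Delarue, J.-M. Lasry and P.-L. Lions, \emph{The master equation and the convergence problem in mean field games}, Princeton University Press, 2019.
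\bibitem{CS} P. Cardaliaguet and P. E. Souganidis, Weak solutions of the master equation for mean field games with no idiosyncratic noise, arXiv:2109.14911.
\bibitem{CD} R. Carmona and F. Delarue, \emph{Probabilistic theory of mean field games with applications II}, Springer, 2018.
\bibitem{CDL} R. Carmona, F. Delarue and D. Lacker, Mean field games of timing and models for bank runs, \emph{Appl. Math. Optim.} 76 (2017).
\bibitem{DF} H. Debrunner and P. Flor, Ein Erweiterungssatz f\"ur monotone Mengen, \emph{Arch. Math.} 15 (1964).
\bibitem{DLT} R. Dumitrescu, M. Leutscher and P. Tankov, Energy transition under scenario uncertainty: a mean-field game of stopping with common noise, arXiv:2210.03554.
\bibitem{FP} G. Ferrari and A. Pajola, Existence of strong randomized equilibria in mean-field games of optimal stopping with common noise, arXiv:2507.19123.
\bibitem{F} S. Fitzpatrick, Representing monotone operators by convex functions, \emph{Proc. Centre Math. Anal. Austral. Nat. Univ.} 20 (1988).
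\bibitem{HMC} M. Huang, R. Malham\'e and P. Caines, Large population stochastic dynamic games: closed-loop McKean--Vlasov systems and the Nash certainty equivalence principle, \emph{Commun. Inf. Syst.} 6 (2006).
\bibitem{I} K. Ishii, Viscosity solutions of nonlinear second order elliptic PDEs associated with impulse control problems, \emph{Funkcial. Ekvac.} 36 (1993).
\bibitem{JM} J. Jackson and A. R. M\'esz\'aros, Unconditional well-posedness of the master equation for monotone mean field games of controls, arXiv:2601.22845.
\bibitem{K} N. V. Krylov, On the rate of convergence of finite-difference approximations for Bellman's equations with variable coefficients, \emph{Probab. Theory Related Fields} 117 (2000).
\bibitem{LL} J.-M. Lasry and P.-L. Lions, Mean field games, \emph{Jpn. J. Math.} 2 (2007).
\bibitem{LLMW} M. Li, X. Liu, C. Mou and Z. Wu, Master equations for mean field game of controls: a unification of weak solution notions, arXiv:2609.16524.
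\bibitem{L83} P.-L. Lions, Optimal control of diffusion processes and Hamilton--Jacobi--Bellman equations, Part 2: viscosity solutions and uniqueness, \emph{Comm. Partial Differential Equations} 8 (1983).
\bibitem{Me} C. Meynard, Monotone solutions to mean field games master equation in the $L^2$-monotone setting, arXiv:2505.10045.
\bibitem{Mi} G. J. Minty, Monotone (nonlinear) operators in Hilbert space, \emph{Duke Math. J.} 29 (1962).
\bibitem{MZ} C. Mou and J. Zhang, Wellposedness of second order master equations for mean field games with nonsmooth data, arXiv:1903.09907.
\bibitem{MZZ} C. Mou, J. Zhang and J. Zhou, Local well-posedness of general mean field game master equations, arXiv:2606.29132.
\bibitem{PT} D. Possama\"i and M. Talbi, Mean-field games of optimal stopping: master equation and weak equilibria, arXiv:2307.09278.
\end{thebibliography}

\end{document}
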